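\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,enumitem,microtype}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calT}{\mathcal T}
\newcommand{\calD}{\mathcal D}
\newcommand{\Dno}{\mathcal D_{\mathrm{no}}}
\setlist{itemsep=3pt,topsep=5pt}
\title{Adaptive Two-Sided Testing of Binary and Nonnegative Rank}
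\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The binary rank and the nonnegative rank of a matrix are the smallest inner
dimensions of factorizations into binary and into nonnegative matrices. We
study testing of rank at most $d$ for both notions, allowing adaptive entry
queries and two-sided error. For binary rank, we show that the query complexity
is $d^3/\eps$, up to a polylogarithmic factor in $d$, for every $\eps$ below an
absolute constant. For nonnegative rank, we give a tester with
$O(d^4\log(2/\eps)/\eps)$ queries and prove that $\Omega(d^4/\eps)$ queries are
necessary when $\eps\le c/d^2$. Real rank is known to be testable with
$O(d^2/\eps)$ queries, so both problems are polynomially harder than testing
real rank.
\end{abstract}

\section{Introduction}
Suppose each row of a table lists the goods bought by one customer. We may ask
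whether there are $d$ basic bundles from which every purchase can be assembled.
If purchases are sets, and must be disjoint unions of bundles, the least such
$d$ is the \emph{binary rank}. If purchases are vectors of quantities, and
bundles may be taken in any nonnegative amounts, it is the \emph{nonnegative
rank}. Allowing negative amounts gives the ordinary real rank.

A \emph{tester} reads a few entries of the matrix. It must accept if the rank is
at most $d$, and reject if the rank cannot be brought down to $d$ without
changing at least an $\eps$ fraction of the entries. In the second case the
matrix is called \emph{$\eps$-far}. Each answer must be correct with probability
at least $2/3$.

We place no other restriction on the tester. It may be \emph{adaptive}, choosing
each query after seeing the earlier answers. It may have \emph{two-sided error},
so it can reject on statistical evidence alone. Our goal is to find how many
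queries such a tester needs.

\subsection{Main results}
We prove one pair of upper bounds and two lower bounds.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $d\ge1$ and $0<\eps<1$. For matrices of any dimensions,
\begin{enumerate}
\item binary rank at most $d$ can be tested with $O(d^3/\eps)$ queries, and
\item nonnegative rank at most $d$ can be tested with
$O(d^4\log(2/\eps)/\eps)$ queries.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound for binary rank]\label{thm:binary}
There are constants $c,C>0$ such that the following holds for all sufficiently
large $d$, all $0<\eps\le c$, and all $n\ge n_0(d,\eps)$. Every tester for
binary rank at most $d$ on $n\times n$ binary matrices, even an adaptive one
with two-sided error, makes
\[
\Omega\left(\frac{d^3}{\eps\log^C d}\right)
\]
queries in the worst case.
\end{theorem}

\begin{theorem}[Lower bound for nonnegative rank]\label{thm:nonneg}
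There is a constant $c>0$ such that the following holds for all sufficiently
large $d$, all $0<\eps\le c/d^2$, and all $n\ge n_0(d,\eps)$. Every tester for
nonnegative rank at most $d$ on $n\times n$ nonnegative matrices, even an
adaptive one with two-sided error, makes $\Omega(d^4/\eps)$ queries in the
worst case.
\end{theorem}

\subsection{Previous work and our contribution}
Krauthgamer and Sasson~\cite{KS03} showed that real rank is testable with
$O(d^2/\eps^2)$ queries. Li, Wang, and Woodruff~\cite{LWW14} obtained
$O(d^2/\eps)$ with adaptive queries. Balcan, Li, Woodruff, and
Zhang~\cite{BLWZ19} proved that the nonadaptive complexity is
$\tilde\Theta(d^2/\eps)$.

Parnas, Ron, and Shraibman~\cite{PRS21} gave testers for binary rank with
complexity exponential in $d$, which Bshouty~\cite{Bshouty23} improved.
Parnas~\cite{Parnas26} found the first polynomial tester. It is adaptive and
two-sided, and makes $\tilde O(d^3/\eps^2)$ queries. Bshouty~\cite{Bshouty26}
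then gave a nonadaptive one-sided tester with $\tilde O(d^4/\eps^2)$ queries,
and a lower bound of $\tilde\Omega(d^{3/2}/\eps)$ in that model. His lower
bound uses both restrictions.

Theorem~\ref{thm:binary} removes both restrictions and doubles the exponent of
$d$. It shows that the cubic dependence in Parnas's tester is necessary.

For nonnegative rank we know of no earlier tester whose complexity is
independent of the matrix dimensions. One obstacle is Moitra's
example~\cite{Moitra12}: a matrix can have nonnegative rank at least $4$ while
all its small submatrices have nonnegative rank at most $3$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Source & Model & Upper bound & Lower bound\\
\midrule
Parnas--Ron--Shraibman~\cite{PRS21} & Adaptive, one-sided & $O(2^{2d}/\eps)$ & --\\
Bshouty~\cite{Bshouty23} & Adaptive, one-sided & $\tilde O(2^d/\eps)$ & --\\
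Parnas~\cite{Parnas26} & Adaptive, two-sided & $\tilde O(d^3/\eps^2)$ & --\\
Bshouty~\cite{Bshouty26} & Nonadaptive, one-sided & $\tilde O(d^4/\eps^2)$ &
$\tilde\Omega(d^{3/2}/\eps)$\\
Theorems~\ref{thm:upper} and~\ref{thm:binary} & Adaptive, two-sided &
$O(d^3/\eps)$ & $\tilde\Omega(d^3/\eps)$\\
\bottomrule
\end{tabular}
\caption{Bounds for testing binary rank at most $d$.}
\end{table}

\subsection{The Upper Bound}
Our tester has the two phases of Parnas's tester. The first, from~\cite{LWW14},
finds a matrix $L$ of small real rank that is close to the input. Each row or
column of $L$ is determined by at most $d$ queries. The second phase samples
rows and columns of $L$ and checks whether the sample is close to the property.

As in~\cite{Parnas26,Bshouty26}, the analysis describes a factorization of the
sample by a few vectors and extends it to the whole matrix. Parnas controls the
error of the extension with one subspace. We use a chain of subspaces, which
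saves a factor of $1/\eps$. We then count descriptions for binary rank, and
bound a VC dimension for nonnegative rank.

\subsection{The Lower Bounds}
In both lower bounds the rows are independent. Some are \emph{anchor} rows,
which force most members of any factorization to be known vectors, called
\emph{atoms}. The remaining members can store a hidden table. Each other row
carries a secret, which may be an equation on that table. The atoms make the
row representable only if the equation holds. Secret sharing~\cite{Shamir79}
ensures that about $d$ queries are needed to learn a single secret.

We compare equations satisfied by a random table with equations whose
right-hand sides are random. These look alike until the equations seen become
linearly dependent, a principle used by Ben-Sasson, Harsha, and
Raskhodnikova~\cite{BHR05}. The table has about $d^2$ bits for binary rank and
about $d^3$ bits for nonnegative rank. Only an $O(\eps)$ fraction of the
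secrets are equations, which gives the factor $1/\eps$.

For binary rank, the atoms verify the equation through a probabilistically
checkable proof of proximity. Such proofs were used for testing lower bounds
by Fischer and Fortnow~\cite{FF06}, and together with secret sharing by
Ben-Eliezer, Fischer, Levi, and Rothblum~\cite{BFLR20}. We force the atoms by a
weighting argument in the style of the corruption method~\cite{Razborov92}.
The main difficulty is that at constant distance a constant fraction of the
factorization cannot be forced.

For nonnegative rank, each of about $d^2$ real entries stores about $d$ bits,
and a linear program recovers them. The program adapts the folding
constructions of Ben-Tal and Nemirovski~\cite{BN01} and
Yarotsky~\cite{Yarotsky17}, and the bit extraction idea of Bartlett, Maiorov,
and Meir~\cite{BMM98}. Gadgets that place free variables in a nonnegative
factorization appear in Shitov's work~\cite{Shitov17}.

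\section{Background and notation}
\subsection{Factors, generating families, and distance}
Write $[a]=\{1,\ldots,a\}$ and $a_+=\max\{a,0\}$. Let $\calB_d$ be the class of
binary matrices of the form $AB$, where $A$ and $B$ are binary and $A$ has $d$
columns. Multiplication is over the reals. Let $\calN_d$ be defined in the same
way with ``nonnegative'' in place of ``binary''. The letter $\calP$ denotes
either class. Both are closed under deleting and repeating rows and columns.

We identify binary vectors with sets of columns. A \emph{generating family}
$\calG$ for $\calB_d$ is a set of at most $d$ sets of columns, and
$\langle\calG\rangle$ consists of the disjoint unions of its members. For
$\calN_d$, it is a set of at most $d$ nonnegative vectors, and
$\langle\calG\rangle$ is the cone they generate. A matrix belongs to $\calP$
exactly when all its rows lie in $\langle\calG\rangle$ for one family $\calG$.

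For matrices or vectors, $\dist$ denotes the fraction of entries that differ.
The distance to a class is the least distance to one of its members.

We also describe both classes by \emph{admissible pairs}
$(\mathcal X,\mathcal Y)$ of subsets of $\R^d$. For $\calN_d$, both sets are
$\R^d_{\ge0}$. For $\calB_d$, there is one pair for each graph on $[d]$. The set
$\mathcal X$ consists of its cliques and $\mathcal Y$ of its independent sets.
Both contain the zero vector.

\begin{lemma}[Parnas~\cite{Parnas26}]\label{lem:pair}
A matrix $H$ belongs to $\calP$ if and only if $H_{ij}=a_i\cdot b_j$ for vectors
$a_i\in\mathcal X$ and $b_j\in\mathcal Y$ from one admissible pair.
\end{lemma}
\begin{proof}
For $\calN_d$ this is the definition. For $\calB_d$, cliques meet independent
sets at most once, so all products are binary. Conversely, given a binary
factorization, join two coordinates when they occur together in some $a_i$.
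Each $b_j$ is then independent, since no product exceeds one.
\end{proof}

\subsection{Sampling bounds}
Besides the Chernoff--Hoeffding bounds, we use the following two facts. The
finite case of the first is a Chernoff bound with a union bound.

\begin{lemma}[Relative approximation; see Haussler~\cite{Haussler92}]\label{lem:sample}
Let $\mathcal F$ be a family of subsets of a finite probability space with
measure $\mu$. Let $\hat\mu$ be the empirical measure of $t$ independent
samples. There is an absolute constant $C$ such that, with probability at least
$0.99$,
\[
\mu(F)\le2\hat\mu(F)+\eps/10\qquad\text{for all }F\in\mathcal F,
\]
provided that $t\ge C(1+\log|\mathcal F|)/\eps$, or that $\mathcal F$ has VC
dimension at most $D\ge1$ and $t\ge CD\log(2/\eps)/\eps$.
\end{lemma}

\begin{lemma}[Goldberg--Jerrum~\cite{GJ95}]\label{lem:gj}
Suppose a family of sets is indexed by $a$ real parameters. Suppose membership
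is given by a fixed Boolean formula in $b$ polynomial equalities and
inequalities, of degree at most $\Delta$ in the point and the parameters. Then
the VC dimension is $O(a\log(2b\Delta))$.
\end{lemma}

\section{A general upper bound}
\subsection{Reconstructions from a chain of subspaces}
Fix a real $n\times m$ matrix $L$ with $L_{ij}=x_i\cdot y_j$, where
$x_i,y_j\in\R^r$ and $r\le d$. When $\calP=\calB_d$, assume that every $x_i$ is
binary.

A \emph{description} consists of an admissible pair $(\mathcal X,\mathcal Y)$
and vectors $p_1,\ldots,p_h\in\R^{r+d}$, where $h\le2d$. When $\calP=\calB_d$,
these vectors must be binary. Put $U_\ell=\spanop\{p_1,\ldots,p_\ell\}$ for
$0\le\ell\le h$. Define the levels of rows and columns by
\begin{align*}
\lambda(i)&=\min\{\ell:(x_i,a)\in U_\ell\text{ for some }a\in\mathcal X\},\\
\kappa(j)&=\max\{\ell:(y_j,-b)\perp U_\ell\text{ for some }b\in\mathcal Y\}.
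\end{align*}
The minimum of the empty set is $\infty$.

\begin{lemma}[Reconstruction]\label{lem:decode}
For every description,
$\dist(L,\calP)\le\Pr_{i,j}[\lambda(i)>\kappa(j)]$.
\end{lemma}
\begin{proof}
Choose $a_i$ and $b_j$ attaining the levels, with $a_i=0$ if
$\lambda(i)=\infty$. The matrix $(a_i\cdot b_j)$ belongs to $\calP$. If
$\lambda(i)\le\kappa(j)$, then $(x_i,a_i)\perp(y_j,-b_j)$, which says that
$L_{ij}=a_i\cdot b_j$.
\end{proof}

\begin{lemma}[Describing a sample]\label{lem:encode}
Let $S_{ij}=L_{r_i,c_j}$ for $i,j\in[t]$. If $\dist(S,\calP)\le\beta$, then some
description satisfies
$\Pr_{i,j\in[t]}[\lambda(r_i)>\kappa(c_j)]\le2d\beta$.
\end{lemma}
\begin{proof}
Take a nearest matrix $(a_i\cdot b_j)$ in $\calP$ and its admissible pair. Put
$v_i=(x_{r_i},a_i)$ and $v'_j=(y_{c_j},-b_j)$. Let $w_i$ be the fraction of
$j\in[t]$ with $v_i\cdot v'_j\ne0$. The average of the $w_i$ is at most $\beta$.

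Scan the vectors $v_i$ in nondecreasing order of $w_i$. Select each vector that
is outside the span of the earlier ones. This gives $p_1,\ldots,p_h$ with
$h\le2d$. Suppose $\ell$ vectors have been selected once $v_i$ is scanned. Then
$\lambda(r_i)\le\ell$. Each of these $\ell$ vectors is orthogonal to all but a
$w_i$ fraction of the $v'_j$. Hence $\kappa(c_j)\ge\ell$ for all but a $2dw_i$
fraction of $j$. Average over $i$.
\end{proof}

\begin{lemma}[Level sets]\label{lem:levels}
Consider the family of sets $\{i:\lambda(i)>\ell\}$ and the family of sets
$\{j:\kappa(j)<\ell\}$, over all descriptions and all $\ell$. For $\calB_d$,
each family has $2^{O(d^2)}$ members. For $\calN_d$, each has VC dimension
$O(d^3)$.
\end{lemma}
\begin{proof}
A binary description has $O(d^2)$ bits. In the nonnegative case, the complement
of each set is defined by a condition
\[
Px=Qa\quad\text{for some }a\in\R^d_{\ge0},
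\]
where $x$ is $x_i$ or $y_j$, and $P,Q$ are real matrices with $2d$ rows. By
Carath\'eodory's theorem and Cramer's rule, this condition depends only on the
signs of the minors of $(Q\mid Px)$. These are $2^{O(d)}$ polynomials of degree
$O(d)$, with $O(d^2)$ parameters. Apply Lemma~\ref{lem:gj}.
(Kupavskii~\cite{Kupavskii20} uses the same argument for polytopes.)
\end{proof}

\subsection{The tester}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M$ be the input. Put $\delta=\eps/(200d)$ and
$T=\lceil10(d+1)/\delta\rceil$.

\paragraph{Step 1: find a real approximation.}
Maintain a nonsingular submatrix $M[I,J]$, initially empty, and define
\[
L_{ij}=x_i\cdot y_j,\qquad x_i=M[i,J],\qquad y_j=M[I,J]^{-1}M[I,j].
\]
In one round, choose a uniform position $(i,j)$ and compare $L_{ij}$ with
$M_{ij}$. If they differ, add $i$ to $I$ and $j$ to $J$. The new submatrix is
nonsingular by the Schur complement formula. Reject if $|I|=d+1$. Run a number
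of rounds chosen uniformly from $\{0,\ldots,T-1\}$.

A round enlarges $I$ with probability $\dist(M,L)$, and there are at most $d+1$
enlargements. Counting the distance as zero after rejection, its expectation at
the random stopping time is therefore at most $(d+1)/T\le\delta/10$. With
probability at least $0.9$, either we reject or $\dist(M,L)\le\delta$. This step
makes $O(dT)=O(d^3/\eps)$ queries.

\paragraph{Step 2: test a sample.}
Sample rows $r_1,\ldots,r_t$ and columns $c_1,\ldots,c_t$ independently and
uniformly. Compute $S=(L_{r_i,c_j})$ with at most $2dt$ queries. Accept if and
only if $\dist(S,\calP)\le10\delta$. We choose $t$ so that
Lemma~\ref{lem:sample} applies to the families of Lemma~\ref{lem:levels}. Thus
$t=O(d^2/\eps)$ for $\calB_d$ and $t=O(d^3\log(2/\eps)/\eps)$ for $\calN_d$.
This gives the stated query bounds.

\paragraph{Step 3: correctness.}
If $M\in\calP$, its real rank is at most $d$, so Step 1 does not reject. When
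$\dist(M,L)\le\delta$, Markov's inequality shows that $S$ is within $10\delta$
of the corresponding sample of $M$ with probability at least $0.9$. Hence the
tester accepts with probability at least $0.8$.

Now let $M$ be $\eps$-far. With probability at least $0.88$, either Step 1
rejects, or $\dist(M,L)\le\delta$ and Lemma~\ref{lem:sample} holds for both
families. Suppose the tester accepts in the latter case. Take the description
from Lemma~\ref{lem:encode}. Apply the sampling inequality first to the rows,
with the column fixed, and then to the columns. This gives
\[
\Pr_{i,j}[\lambda(i)>\kappa(j)]
\le4\Pr_{i,j\in[t]}[\lambda(r_i)>\kappa(c_j)]+\frac{3\eps}{10}
\le80d\delta+\frac{3\eps}{10}=\frac{7\eps}{10}.
\]
Lemma~\ref{lem:decode} yields $\dist(M,\calP)\le0.7\eps+\delta<\eps$, a
contradiction.
\end{proof}

\section{Rows that hide secrets}
Both lower bounds use the following setting. There are finitely many
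\emph{tags} $\pi$ and \emph{secrets} $\omega$. Each pair $(\pi,\omega)$
determines a finitely supported distribution on rows of length $m$. A
\emph{source} is a distribution on pairs, and so also produces random rows. We
compare a fixed source $\Dno$ with a source $\calD_z$, where $z$ is chosen at
random once for the whole matrix.

An \emph{opening algorithm} is given $q$ independent pairs from a source. It
sees all the tags and may adaptively open at most $q/k$ of the secrets. Its
\emph{advantage} is the difference between its acceptance probabilities in the
two cases.

\begin{lemma}[From queries to opened secrets]\label{lem:frame}
Suppose the following conditions hold.
\begin{enumerate}
\item For each $z$, one generating family generates all rows that $\calD_z$ can
produce.
\item For each generating family $\calG$, a row $x$ from $\Dno$ satisfies
$\E\dist(x,\langle\calG\rangle)\ge4\eps$.
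\item For each tag, any two secrets give row distributions whose restrictions
to any $k$ columns are within total variation distance $2^{-m}/(100q)$.
\item Every opening algorithm has advantage at most $1/10$.
\end{enumerate}
Then, for all sufficiently large $n$, every tester for $\calP$ on $n\times n$
matrices makes more than $q$ queries.
\end{lemma}
\begin{proof}
Draw $n$ independent rows. Repeat each column $\lfloor n/m\rfloor$ or
$\lceil n/m\rceil$ times to obtain a square matrix. Under $\calD_z$ it belongs
to $\calP$. Under $\Dno$, with probability tending to one as $n$ grows, every
possible row occurs with frequency at least half its probability. The
$n\times m$ matrix is then $2\eps$-far. The square matrix is $\eps$-far, as we
see by keeping, in any repair of it, the copy of each column with fewest
changes. A tester thus has advantage at least $1/3-o(1)$.

We simulate a tester with $q$ queries by an opening algorithm. Assign the $i$th
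pair to the $i$th distinct row that the tester touches. Answer the first $k$
queries to this row from a sample drawn with the correct tag and a fixed
default secret. At the next query, open the secret. Continue with a sample from
the correct distribution, conditioned on the earlier answers. If these answers
are impossible, continue arbitrarily. At most $q/k$ secrets are opened.

To bound the error, replace true rows by simulated rows one at a time. With all
pairs and all other randomness fixed, the first $k$ queries to one row form a
decision tree. Group its leaves by the set of columns queried. There are at
most $2^m$ groups, so the distribution of the leaf changes by at most
$1/(100q)$. Given the leaf, later answers have the correct distribution. The
total error is at most $1/100$ in each case. The opening algorithm therefore
has advantage greater than $1/10$, a contradiction.
\end{proof}

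\section{The lower bound for binary rank}
In this section $o(1)$ refers to $d\to\infty$, uniformly in $\eps$. Put
\[
k=\lfloor d/\log^{C}d\rfloor,\qquad s=4\lceil\log_2k\rceil,
\]
where $C$ is a large constant. Let $\F$ be the field with $2^{s^6}$ elements.

\subsection{A circuit and its constraint system}
A \emph{polynomial} here is a polynomial over $\F$ of degree less than $2k$. To
encode a polynomial $P$, evaluate it at $4k$ fixed nonzero points. Then encode
each value by a systematic binary linear code of constant rate and constant
relative distance. Call the result $E(P)$. Distinct polynomials have encodings
at distance at least $\gamma$, for a constant $\gamma>0$.

Let $\calC\subseteq\F^s$ be a Reed--Solomon code of dimension $s/2$. Every
nonzero vector of $\calC^\perp$ has more than $s/2$ nonzero entries.

A secret is a triple $(f,\theta,c)\in\{0,1\}\times\F\times\F^s$. It is
\emph{flagged} if $f=1$. A polynomial \emph{carries} this secret if its lowest
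$s+2$ coefficients are $f,\theta,c_1,\ldots,c_s$. Let $\Phi$ be a Boolean
circuit that accepts exactly the strings
\[
\bigl(\underbrace{E(P),\ldots,E(P)}_{s},E(z_1),\ldots,E(z_s)\bigr)
\]
in which $P$ carries a secret $(f,\theta,c)$ such that
\begin{equation}\label{eq:pred}
f=0\qquad\text{or}\qquad c-(z_1(\theta),\ldots,z_s(\theta))\in\calC.
\end{equation}
Fast interpolation~\cite[Chapter 10]{GG13} gives such a circuit of size
$ks^{O(1)}$.

We use the following theorem of Dinur~\cite[Section 9]{Dinur07}, which builds
on Ben-Sasson and Sudan~\cite{BS08}; see also~\cite{GM07}.

\begin{theorem}[Short proofs of proximity]\label{thm:dinur}
For every $\zeta>0$ and every Boolean circuit of size $w$, there is a system of
at most $w(\log w)^{O(1)}$ constraints, each on two variables over an alphabet
of constant size. Its variables include the Boolean inputs of the circuit.
Every accepted input extends to a satisfying assignment. If an input has
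distance at least $\zeta$ from all accepted inputs, then every extension
violates a constant fraction of the constraints. All constants depend only on
$\zeta$.
\end{theorem}

We need a bounded-degree form, obtained by the expander replacement of
Papadimitriou and Yannakakis~\cite{PY91}.

\begin{lemma}[Constraint system]\label{lem:csp}
For every $\zeta>0$ there are $\zeta',C_0>0$ with the following property. Given
a satisfiable circuit of size $w$ and $N_0\ge C_0w\log^{C_0}w$, there is a set
of $N\in[N_0,8N_0]$ vertices, each with at most $C_0$ labels. There is a list of
forbidden pairs of labelled vertices, and each vertex occurs in at most $C_0$
pairs. At least $N/4$ vertices are \emph{ports}. They have labels $0,1$ and are
divided equally among the input bits. Moreover:
\begin{enumerate}
\item For each accepted input, some labelling has no forbidden pair and gives
every port the value of its bit.
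\item If a partial labelling has no forbidden pair and omits at most $\zeta'N$
vertices, then for some accepted input it gives all but $\zeta N$ ports the
values of their bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:dinur} with $\zeta/2$. Repeat all constraints equally
often, so that their number $n_1$ lies in $[N_0,2N_0]$. Replace each variable by
one copy for each occurrence. If there are $n_2$ input bits, give each of them
$\lceil n_1/n_2\rceil$ further copies; these are the ports. Thus
$3n_1\le N\le4n_1$. Join the copies of each variable by equality constraints
along a bounded-degree edge expander. The first property is immediate.

For the second, complete the partial labelling arbitrarily. This violates
$O(\zeta'N)$ constraints. By expansion, all but $O(\zeta'N)$ copies have the
most common label of their variable. These most common labels violate an
$O(\zeta')$ fraction of the original constraints. For small $\zeta'$, their
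input part is therefore within $\zeta/2$ of an accepted input. At most
$\zeta N/2+O(\zeta'N)\le\zeta N$ ports are unlabelled or disagree with that
input.
\end{proof}

Apply the lemma to $\Phi$, with $\zeta=\gamma/1000$ and with $N_0$ a small
constant multiple of $d$. This is possible when $C$ is large. Then
$N=\Theta(d)$. Call the ports of the first $s$ blocks \emph{visible}. Let $V_t$
be the set of ports of block $s+t$, for $t\in[s]$. Each block has the same
number $\nu$ of ports, and $s\nu\ge N/8$. For a port $x$, write $E(P)_x$ for the
bit of $E(P)$ at the position of $x$ within its block.

\subsection{The hard rows}
Put
\[
p=\min\{\zeta,\zeta'\}/100,\qquad K=\lfloor N/s^2\rfloor\ge k,\qquad L=s^2.
\]
A \emph{class} is a pair $(t,u)\in[s]\times[K]$. Each class will have its own
hidden polynomial. We first fix a pattern of zeros for each class.

\begin{lemma}[Zero patterns]\label{lem:gamma}
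There is a binary matrix $\Gamma$, with rows indexed by $[K]$ and columns by
$V_1\cup\cdots\cup V_s$, such that:
\begin{enumerate}
\item In each column, the fraction of zeros lies in $[p/2,2p]$.
\item Any two distinct columns have covariance at most $1/L$ over a uniformly
random row.
\item For each $g\subseteq V_t$ with $|g|>L$, fewer than $L$ rows have fewer
than $p|g|/2$ zeros in $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Make each entry zero independently with probability $p$. The first two
properties fail with probability at most $N^2e^{-\Omega(K/L^2)}=o(1)$. The
third fails with probability at most
$s\sum_{b>L}N^bK^Le^{-pbL/8}=o(1)$, since $L=\Theta(\log^2N)$.
\end{proof}

\paragraph{Equations.}
A \emph{main row} has a tag $(u,a)$, chosen as follows. The vector
$u\in[K]^s$ is uniform, and the classes of the row are the pairs $(t,u_t)$. For
each vertex $x$, set $a_x=0$ if $x\in V_t$ and $\Gamma_{u_t,x}=0$. Otherwise,
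independently, set $a_x=0$ with probability $p$ and $a_x=1$ with probability
$1-p$. Given the secret, choose a uniformly random polynomial $P$ carrying it.

Introduce a binary variable $\xi_{x,\sigma}$ for each vertex $x$ and label
$\sigma$, and a binary variable $\lambda_x$ for each port $x$ in some $V_t$.
Consider these equations:
\[
\begin{array}{@{}lll@{}}
\text{demand:}&\sum_\sigma\xi_{x,\sigma}=a_x&\text{for each vertex }x;\\[2pt]
\text{value:}&\xi_{x,\sigma}=a_x\mathbf 1[E(P)_x=\sigma]
&\text{for each visible port $x$ and }\sigma\in\{0,1\};\\[2pt]
\text{link:}&\xi_{x,1}+\lambda_x=\Gamma_{u_t,x}&\text{for each }x\in V_t;\\[2pt]
\text{conflict:}&\xi+\xi'+\xi''=1
&\text{for each conflicting pair }\xi,\xi'.
\end{array}
\]
The conflicting pairs are the forbidden pairs and the pairs
$\xi_{x,0},\lambda_x$. Each conflict equation has its own new variable $\xi''$.
For some constant $r\ge2$, each equation contains at most $r$ variables and
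each variable occurs in at most $r$ equations.

\paragraph{Columns and atoms.}
There is one column for each equation. Each variable also has its own
$h\times h$ grid of columns, where $h=2r^2$. A main row equals one on all grids.
In an equation column, it equals the right-hand side of that equation.

Each variable has $2h$ \emph{atoms}: the horizontal and the vertical lines of
its grid. To the first horizontal line we add the columns of all equations
containing the variable. We call this atom the \emph{head} of the variable.
Thus a row can cover a grid with or without using the head, and its entries on
the grid do not show which.

Let $\calT$ be the set of atoms. If $N_0/d$ is small enough, then
$|\calT|\le d/2$. Add variables that occur in no equation until
\[
0\le d-sK-|\calT|<2h.
\]
Then $d-|\calT|=o(N)$, and the number of columns is $m=\Theta(N)$. Each atom has
between $h$ and $B=h+r$ columns. Each column lies in at most $r$ atoms, and two
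atoms share at most $r$ columns.

\paragraph{Anchor rows.}
Sample each atom independently with a small constant probability $\tau$, fixed
in Lemma~\ref{lem:anchor}. \emph{Keep} the sampled atoms that meet no other
sampled atom. An anchor row is the union of the kept atoms. Its tag is the row
itself, and it ignores its secret.

\paragraph{The sources.}
Both sources produce an anchor row or a main row, each with probability $1/2$.
The secret of a main row is flagged with probability $\rho$, to be chosen
later, and $\theta$ is uniform. In $\Dno$, the vector $c$ is uniform. All these
choices are independent.

For $\calD_z$, choose an independent uniform polynomial $z_{t,u}$ for each
class. The only change is that a flagged secret has $c$ uniform in the coset
\[
(z_{1,u_1}(\theta),\ldots,z_{s,u_s}(\theta))+\calC.
\]

\begin{lemma}\label{lem:yes}
Conditions 1 and 3 of Lemma~\ref{lem:frame} hold.
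\end{lemma}
\begin{proof}
For each class $(t,u)$, let $D_{t,u}$ be the set of link columns of ports
$x\in V_t$ with $\Gamma_{u,x}=1$ and $E(z_{t,u})_x=0$. These sets and the atoms
form a family of size at most $d$. It generates all anchor rows.

For a main row from $\calD_z$, the circuit accepts the encodings of $P$ and
$z_{1,u_1},\ldots,z_{s,u_s}$. Take the labelling from Lemma~\ref{lem:csp}. Set
$\xi_{x,\sigma}=1$ exactly when $a_x=1$ and $x$ has label $\sigma$. Set
$\lambda_x=1$ exactly when $\Gamma_{u_t,x}=1$, $a_x=0$, and $x$ has label $1$.
No conflicting pair has both variables equal to one, so we can complete the
conflict equations. All equations now hold, except the link equations whose
columns lie in some $D_{t,u_t}$. In those, the left side is zero and the right
side is one.

Use the horizontal atoms of variables equal to one, the vertical atoms of the
other variables, and the sets $D_{t,u_t}$. These sets partition the row.

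Finally, given the tag, each entry depends on at most one evaluation of $P$ at
a nonzero point. The $2k-s-2\ge k$ highest coefficients of $P$ are uniform.
Hence any $k$ such evaluations are jointly uniform, whatever the secret.
\end{proof}

\subsection{Anchor rows force the atoms}
Fix a generating family $\calG$. Call a member \emph{free} if it is not an atom.
For each row, fix a nearest disjoint union of members of $\calG$. We say that
the row \emph{uses} these members. Let $\err$ be the number of columns in which
the union is wrong.

\begin{lemma}\label{lem:anchor}
There are constants $\tau>0$ and $0<\eta\le p^2/100$ such that, if
$\E[\err]\le\eta N$ for an anchor row, then $\calG$ has at most $p^3N/100$ free
members.
\end{lemma}
\begin{proof}
Let $x$ be an anchor row. Give weight $1/|A|$ to each column of a kept atom $A$,
and weight $-1$ to all other columns. Let $W(g)$ be the total weight of a set
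$g$. An atom is kept with probability at least $\tau(1-rB\tau)$, and $W(x)$ is
the number of kept atoms. Every weight has absolute value at most one. Hence
\begin{equation}\label{eq:weights}
\sum_{g\in\calG}\E[W(g)_+]\ge\E[W(x)-\err]
\ge\tau(1-rB\tau)|\calT|-\eta N.
\end{equation}

Fix a nonempty set $g$, and let $X$ be the number of kept atoms meeting it. Then
$W(g)\le X-|g\setminus x|$. If $X=i\ge2$ and $W(g)>0$, it follows that
$|g|\le(B+1)i$. At most $r|g|$ atoms meet $g$, so this event has probability at
most $(er(B+1)\tau)^i$. All $i\ge2$ together contribute $O(\tau^2)$ to
$\E[W(g)_+]$. If $X=1$ and $W(g)>0$, then $g$ lies inside the kept atom.
Therefore
\[
\E[W(g)_+]\le\tau\sum_{A\in\calT:\,A\supseteq g}\frac{|g|}{|A|}+O(\tau^2).
\]
If $g$ is an atom, the sum equals one. If $g$ is a proper subset of exactly one
atom, it is at most $1-1/B$. If $g$ lies in two atoms, then $|g|\le r$ and the
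sum is at most $r^2/h=1/2$. Otherwise the sum is empty.

With $D$ free members, the left side of~\eqref{eq:weights} is thus at most
$\tau d-\tau D/B+O(\tau^2d)$. Rearranging gives
\[
D\le B\bigl(d-|\calT|+\eta N/\tau+O(\tau d)\bigr).
\]
Since $d-|\calT|=o(N)$ and $d=O(N)$, it suffices to choose first $\tau$ and then
$\eta$ small enough.
\end{proof}

\subsection{Flagged rows are far}
A small constant fraction of $\calG$ may still be free. We show that these
members cannot satisfy random equations. On the demand columns they cover
little without making errors. On the link columns they give each class only a
short list of polynomials.

\begin{lemma}\label{lem:far}
If $\calG$ has at most $p^3N/100$ free members, then $\E[\err]>\eta N$ for a
flagged main row from $\Dno$.
\end{lemma}
\begin{proof}
Suppose that $\E[\err]\le\eta N$. All probabilities refer to a flagged main row
from $\Dno$.

\paragraph{Step 1: a bound on coverage.}
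For each free member $g$, fix a subset $g^\circ\subseteq g$. Let $X_g$ be the
number of zeros of the row in $g^\circ$. Suppose that
$\E X_g\ge p|g^\circ|/2$ and $\Var X_g\le2|g^\circ|$. The inequality
$(a-b)_+\le a^2/(4b)$, valid for $b>0$, gives
\[
\E\Bigl(|g^\circ|-\frac4pX_g\Bigr)_+
\le\E\Bigl(\frac4p(\E X_g-X_g)-|g^\circ|\Bigr)_+\le\frac8{p^2}.
\]
The used members are disjoint, so their values $X_g$ sum to at most $\err$.
Consequently,
\begin{equation}\label{eq:cover}
\E\sum_{g\text{ free and used}}|g^\circ|
\le\frac4p\,\eta N+\frac8{p^2}\cdot\frac{p^3N}{100}\le0.12\,pN.
\end{equation}
The same bound holds if the two assumptions hold conditionally on $u$.

\paragraph{Step 2: a partial labelling.}
Give vertex $x$ the label $\sigma$ if the row uses the head of $\xi_{x,\sigma}$.
Two heads that share a column cannot both be used. Thus each vertex receives at
most one label, and no forbidden pair occurs.

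If $x$ is unlabelled, then $a_x=0$, or its demand column is wrong, or a free
member covers that column. We have $\Pr[a_x=0]\le3p$. Given $u$, the demand
entries are independent, and each is zero with probability at least $p$. So we
may apply~\eqref{eq:cover} with $g^\circ$ the set of demand columns in $g$. The
expected number of unlabelled vertices is at most $4pN$.

\paragraph{Step 3: pieces and their owners.}
Identify the ports in $V_t$ with their link columns. For a free member $g$,
call $g\cap V_t$ a \emph{piece}. It is \emph{small} if it has at most $L$
columns, and \emph{large} otherwise. The class $(t,u)$ \emph{owns} a large
piece in $V_t$ if row $u$ of $\Gamma$ is zero on less than a $p/2$ fraction of
it.

Let $F_t$ be the union of the pieces in $V_t$ of the used free members. Let
$F'_t$ be the union of those among them that are owned by $(t,u_t)$. The large
pieces in the sets $F_t\setminus F'_t$ have total size at most $2\err/p$. For
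the small pieces, apply~\eqref{eq:cover} with $g^\circ$ the union of the small
pieces of $g$. Its assumptions follow from Lemma~\ref{lem:gamma} and the
independence of $u_1,\ldots,u_s$. We obtain
\[
\E\sum_t|F_t\setminus F'_t|\le0.14\,pN.
\]

\paragraph{Step 4: the labels of the ports.}
Define the \emph{observed value} of a visible port $x$ to be $E(P)_x$. The
observed value of $x\in V_t$ is $0$ if $x\in F'_t$, and $1$ otherwise.

Consider a labelled port $x$ whose demand, value, and link columns are all
correct. Then $a_x=1$. If $x$ is visible, its value equations force its label
to be $E(P)_x$. Suppose instead that $x\in V_t$, so $\Gamma_{u_t,x}=1$. If its
label is $1$, an atom covers its link column, and $x\notin F_t$. If its label
is $0$, neither the head of $\xi_{x,1}$ nor that of $\lambda_x$ can be used. A
free member must then cover the link column, and $x\in F_t$.

Thus at most $\err+\sum_t|F_t\setminus F'_t|$ labelled ports differ from their
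observed values. The expectation of this bound is at most $pN$. By Markov's
inequality, with probability at least $0.95$, there are at most $\zeta N$ such
ports and at most $\zeta'N$ unlabelled vertices.

In that event, Lemma~\ref{lem:csp} gives an accepted input, encoding
$P',z'_1,\ldots,z'_s$, that differs from the observed values on at most
$2\zeta N\le\gamma s\nu/60$ ports. The distance of $E$ forces $P'=P$. Moreover,
for all but $s/8$ indices $t$, the encoding of $z'_t$ differs from the observed
values on fewer than $\gamma\nu/2$ ports of $V_t$.

\paragraph{Step 5: short lists.}
For each class $(t,u)$, consider all unions of pieces that it owns. For each
union, at most one polynomial has an encoding within distance less than
$\gamma/2$ of the indicator of its complement in $V_t$. Call these polynomials
the \emph{list} of the class. The lists depend only on $\calG$ and $\Gamma$.

A piece has fewer than $L$ owners. For each $t$, a random class $(t,u_t)$
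therefore owns at most $LN/K\le2s^4$ pieces in expectation. By Markov's
inequality, with probability $1-o(1)$, all but $s/8$ classes of the row own at
most $s^5$ pieces. Their lists have size at most $2^{s^5}$.

Combining this with Step 4 and~\eqref{eq:pred}, the following event has
probability at least $0.9$. There are $3s/4$ indices $t$ whose lists have size
at most $2^{s^5}$, polynomials $z'_t$ from these lists, and a word of $\calC$
that equals $c_t-z'_t(\theta)$ at each of these indices. But $c$ is uniform and
independent of $u$ and $\theta$. A union bound shows that the event has
probability at most
\[
2^s\cdot2^{s^6}\cdot|\F|^{s/2}\cdot|\F|^{-3s/4}=2^{s+s^6-s^7/4}=o(1).
\]
This is a contradiction.
\end{proof}

\subsection{Few secrets reveal nothing}
The classes of a row are visible, so an adaptive tester can look for rows that
share classes. This is why each row has $s$ classes: a dependency among the
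equations requires many rows to share many classes at once.

\begin{lemma}\label{lem:open}
For $q=\lfloor k^3/(10^4\rho)\rfloor$, every opening algorithm has advantage at
most $1/10$.
\end{lemma}
\begin{proof}
Let $\Omega$ record the tags, flags, and points $\theta$ of all $q$ pairs. It
has the same distribution in both cases and is independent of $z$. Let $F$ be
the set of flagged main rows. Call $\Omega$ \emph{good} if:
\begin{enumerate}
\item $|F|\le k^3$, and the points $\theta_i$, for $i\in F$, are distinct;
\item there is no $I\subseteq F$ with $1\le|I|\le k^2/100$ and no set $U$ of at
most $s|I|/(2k)$ classes such that every row of $I$ has at least $s/2$ classes
in $U$.
\end{enumerate}
The first condition fails with probability at most $10^{-4}+k^6/|\F|$. For the
second, fix $F$ with $|F|\le k^3$, and fix $I$ and $U$ with $|I|=j$. Then
$|U|/(sK)\le1/200$. One row has at least $s/2$ classes in $U$ with probability
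at most
\[
\frac{(|U|/K)^{s/2}}{(s/2)!}\le\left(\frac{2e}{200}\right)^{s/2}\le k^{-4}.
\]
There are at most $k^{3j}$ choices of $I$ and at most
$(sK+1)^{sj/(2k)}\le2^j$ choices of $U$. The total failure probability is at
most $\sum_{j\ge1}(2/k)^j=o(1)$.

Fix a good $\Omega$ and a set $I\subseteq F$ with $|I|\le k^2/100$. We claim
that the vectors $c_i$, for $i\in I$, are jointly uniform over the choice of
$z$ and the words of $\calC$. They are an $\F$-linear function of these uniform
choices. If the claim fails, some nonzero linear form $\sum_ib_i\cdot c_i$
vanishes identically. Discard from $I$ the rows with $b_i=0$.

Varying the words of $\calC$ shows that $b_i\in\calC^\perp$. So each $b_i$ has
more than $s/2$ nonzero entries. Let $U$ be the set of classes corresponding to
all these entries. For a class in $U$, the form gives a nontrivial linear
relation among values of its polynomial at distinct points. Such a relation
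involves more than $2k$ points. Thus $|U|\le s|I|/(2k)$, contradicting
goodness. This proves the claim.

The vectors $c$ of unflagged secrets are independent and uniform. Hence, given
a good $\Omega$, every run that opens at most $k^2/100$ flagged secrets has the
same probability in both cases. Under $\Dno$, each newly opened secret of a
main row is flagged with probability $\rho$, whatever has been seen before. The
expected number of flagged secrets opened is at most $\rho q/k\le k^2/10^4$. By
Markov's inequality, the advantage is at most $1/100+10^{-4}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
By Lemmas~\ref{lem:anchor} and~\ref{lem:far}, every generating family has
expected error more than $\eta N$ on anchor rows or on flagged main rows. A row
from $\Dno$ therefore has expected distance at least
$\rho\eta N/(2m)\ge c'\rho$, for a constant $c'>0$. For $\eps\le c'/4$, take
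$\rho=4\eps/c'$. By Lemmas~\ref{lem:yes} and~\ref{lem:open}, all conditions of
Lemma~\ref{lem:frame} hold with $q=\Omega(k^3/\eps)$.
\end{proof}

\section{The lower bound for nonnegative rank}
We now choose new parameters. Put $k=\lfloor d/C\rfloor$ for a large constant
$C$. The hidden table consists of two matrices $Z,Z'\in[0,1]^{k\times k}$.

\subsection{A linear program that reads bits}
Consider variables $g_0,\ldots,g_k$ and $\beta_1,\ldots,\beta_k$ in $[0,1]$,
subject to
\begin{equation}\label{eq:fold}
\beta_\ell\le3g_{\ell-1}-g_\ell,\qquad
1-\beta_\ell\le3(1-g_{\ell-1})-g_\ell\qquad(\ell\in[k]).
\end{equation}

\begin{lemma}[Folding]\label{lem:fold}
In every solution of~\eqref{eq:fold} that also satisfies
\begin{equation}\label{eq:parabola}
g_0(1-g_0)=2\sum_{\ell=1}^k9^{-\ell}g_\ell,
\end{equation}
the vector $\beta$ is binary and is determined by $g_0$. Every binary vector
$\beta$ occurs in some such solution.
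\end{lemma}
\begin{proof}
Put $\phi(x)=x(1-x)$. The inequalities give
$g_\ell/3\le g_{\ell-1}\le1-g_\ell/3$. Hence
\[
\phi(g_{\ell-1})\ge\phi(g_\ell/3)=\frac{2g_\ell+\phi(g_\ell)}9,
\]
with equality only at the two endpoints. Iterating gives
$\phi(g_0)\ge2\sum_\ell9^{-\ell}g_\ell+9^{-k}\phi(g_k)$. So~\eqref{eq:parabola}
forces equality at every step. Either $g_{\ell-1}=g_\ell/3\le1/3$ and
$\beta_\ell=0$, or $g_{\ell-1}=1-g_\ell/3\ge2/3$ and $\beta_\ell=1$. Thus
$g_{\ell-1}$ determines $\beta_\ell$ and $g_\ell$. Conversely, given a binary
$\beta$, start from $g_k=0$ and apply these two rules backwards.
\end{proof}

We say that the resulting number $g_0$ \emph{stores} $\beta$.
Equation~\eqref{eq:parabola} is not linear. The second matrix $Z'$ will supply
the product on its left side.

Add vectors of variables $\alpha,\alpha',y,y'\in[0,1]^k$ and variables
$\chi_0,\ldots,\chi_k\in[0,1]$. Let $e_u$ denote a standard unit vector. An
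\emph{instance} is one of the following systems.
\begin{itemize}
\item The \emph{copy instance} for $u\in[k]$ requires $\alpha=\alpha'=e_u$ and
$y=y'$.
\item A secret is a tuple $(f,u,v,w,c)$, with $f,c\in\{0,1\}$, $u,v\in[k]$, and
$w\in\{0,1\}^k$. Its instance requires~\eqref{eq:fold} and
\[
\alpha=e_u,\quad g_0=y_v,\quad\alpha'=(1-g_0)e_u,\quad
y'_v=2\sum_{\ell=1}^k9^{-\ell}g_\ell,\quad\chi_0=0.
\]
If $w_\ell=0$, it requires $\chi_\ell=\chi_{\ell-1}$. If $w_\ell=1$, it requires
\[
|\chi_{\ell-1}-\beta_\ell|\le\chi_\ell\le
\min\{\chi_{\ell-1}+\beta_\ell,\ 2-\chi_{\ell-1}-\beta_\ell\}.
\]
If the secret is flagged, that is, $f=1$, it also requires $\chi_k=c$.
\end{itemize}
Every instance is a subset of one fixed list of $O(k)$ linear inequalities with
rational coefficients. An instance is \emph{feasible for $Z,Z'$} if it has a
solution with $y=\alpha Z$ and $y'=\alpha'Z'$.

All copy instances are feasible exactly when $Z=Z'$. In that case, the instance
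of a secret forces $g_0=Z_{uv}$ and~\eqref{eq:parabola}. By
Lemma~\ref{lem:fold}, $\beta$ is binary, so $\chi_k=w\cdot\beta\bmod2$. We
conclude the following for $Z=Z'$.
\begin{enumerate}[label=(F\arabic*)]
\item For any $u,v,w$, at most one value of $c$ makes the flagged instance
feasible.
\item If $Z_{uv}$ stores $\beta$, the instance is feasible whenever $f=0$ or
$c=w\cdot\beta\bmod2$.
\end{enumerate}

\subsection{From the program to a cone}
Add one slack variable for each inequality in the list, and auxiliary variables
$\sigma_v,\sigma'_v$ for $v\in[k]$. Let $n_1=O(k)$ be the total number of
variables. We define nonnegative vectors on a set $J$ of $O(k)$ coordinates.

Each variable has its own $3\times3$ grid of coordinates and six \emph{atoms}.
On the grids, these are the indicators of the three horizontal and three
vertical lines of its grid. Suppose a nonnegative combination of atoms equals
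one on the grid of $\xi$. Then the horizontal atoms have a common coefficient in
$[0,1]$, which we call $\xi$, and the vertical atoms have coefficient $1-\xi$.

There are three further kinds of coordinates. Unspecified entries are zero.
\begin{enumerate}
\item Each listed inequality has one coordinate. Write the inequality as
\[
\sum_\xi\bigl(a_\xi\xi+b_\xi(1-\xi)\bigr)\le\theta,\qquad a_\xi,b_\xi\ge0,
\]
and put $\Theta=\sum_\xi(a_\xi+b_\xi)$. We may assume that
$0\le\theta\le\Theta$. At this coordinate, the first horizontal atom of $\xi$
has entry $a_\xi$, and its first vertical atom has entry $b_\xi$. The first
horizontal atom of the slack variable has entry $\Theta$.
\item Each $u\in[k]$ has coordinates $p_{u,1},p_{u,2}$. The $i$th vertical atom
of $\alpha_u$ has entry one at $p_{u,i}$.
\item Each $v\in[k]$ has a coordinate $o_v$. The first vertical atom of $y_v$
and the first horizontal atom of $\sigma_v$ have entry one there.
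\end{enumerate}
Define the \emph{hidden vectors} and \emph{test vectors}
\[
h_u=e_{p_{u,1}}+e_{p_{u,2}}+\sum_vZ_{uv}e_{o_v},\qquad
t_u=e_{p_{u,1}}+e_{p_{u,2}}+\sum_v\bigl(e_{o_v}
+\mathbf 1_{\mathrm{grid}(\sigma_v)}\bigr).
\]
Repeat items 2 and 3, and these definitions, for the primed variables and $Z'$,
on new coordinates. Let $\mathcal K(Z,Z')$ be the cone generated by the atoms
and the $2k$ hidden vectors.

The test vectors do not depend on $Z,Z'$, but always lie in this cone. Indeed,
$t_u$ is obtained from $h_u$ by adding the horizontal atoms of each $\sigma_v$
with coefficient $1-Z_{uv}$ and its vertical atoms with coefficient $Z_{uv}$.

The \emph{vector of an instance} is zero on the auxiliary grids. It is one on
all other grids and on the coordinates of items 2 and 3. At the coordinate of
an inequality, it equals $\theta$ if the instance contains the inequality, and
$\Theta$ otherwise.

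\begin{lemma}\label{lem:cone}
The vector of an instance lies in $\mathcal K(Z,Z')$ if and only if the instance
is feasible for $Z,Z'$.
\end{lemma}
\begin{proof}
The grids give each variable other than the auxiliary ones a value in $[0,1]$,
and exclude the auxiliary atoms. The coordinate of an inequality can be matched
by a slack value in $[0,1]$ exactly when the inequality holds or is not
required. The coordinates $p_{u,i}$ are matched exactly when $h_u$ has
coefficient $\alpha_u$. The coordinate $o_v$ is then matched exactly when
$(1-y_v)+\sum_u\alpha_uZ_{uv}=1$. The primed coordinates behave in the same way.
\end{proof}

\subsection{Masks and anchor rows}
We next encode vectors so that errors are expensive and secrets are hidden.
Choose integers $k_1,k_2\ge k$ with
\[
6n_1+2k+k_1+k_2=d.
\]
For $i=1,2$, take a positive rational Cauchy matrix
$\left(\begin{smallmatrix}*&G'_i\\G_i&G''_i\end{smallmatrix}\right)$. Its row
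blocks have sizes $|J|$ and $k_i$, and its column blocks have sizes $|J|$ and
$2(|J|+k_i)$. All its square submatrices are nonsingular. For $x\in\R^J$ and
$\mu_i\in\R^{k_i}$, define
\[
\psi_i(x,\mu_i)=(\mu_i,\ x+\mu_iG_i,\ xG'_i+\mu_iG''_i),\qquad
\Psi(x,\mu_1,\mu_2)=(\psi_1(x,\mu_1),\psi_2(x,\mu_2)).
\]
The map $\Psi$ is linear and injective, and it preserves nonnegativity. Its
output has $m=\Theta(d)$ columns. The Cauchy property gives two facts.
\begin{enumerate}[label=(E\arabic*)]
\item Every nonzero vector in the image of $\Psi$ has at least $k$ nonzero
entries. This follows from the third block of a nonzero half.
\item Any $k$ coordinates of $\Psi(0,\mu_1,\mu_2)$ are linearly independent
functions of $(\mu_1,\mu_2)$.
\end{enumerate}

There are $O(d)$ anchor rows. They are the rows $\Psi(x,0,0)$, where $x$ is an
atom, a test vector, or the vector of a copy instance, and the \emph{mask
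anchors} $\Psi(0,e_\ell,0)$ and $\Psi(0,0,e_\ell)$. Each mask anchor has a
\emph{private column}, in the first block of its half, where all other anchors
vanish. We identify $J$ with the second block of the first half.

\begin{lemma}[Forcing the cone]\label{lem:force}
Suppose that $\langle\calG\rangle$ contains every anchor row, where $\calG$
consists of at most $d$ nonnegative vectors. Then $\calG$ lies in the image of
$\Psi$. Moreover, there is $Z\in[0,1]^{k\times k}$ such that, whenever $x$ is
the vector of an instance and $\Psi(x,\mu_1,\mu_2)\in\langle\calG\rangle$, that
instance is feasible for $Z,Z$.
\end{lemma}
\begin{proof}
Fix a representation of each anchor. A generator is \emph{used} if its
coefficient is positive. Its support then lies in the support of the anchor.

\paragraph{Step 1: count the generators.}
We identify three kinds of generators. A generator of the first kind is used by
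a mask anchor and is positive on its private column. There are at least
$k_1+k_2$ of these, and each is used by only one anchor.

A generator of the second kind is used by a test anchor and is positive on one
of the two $p$-coordinates of that anchor. Different test anchors have
different such generators, so there are at least $2k$.

A generator of the third kind is used by an atom anchor and is positive on some
grid coordinate. It is not of the second kind. Otherwise the atom would be
positive on a $p$-coordinate, and so would belong to some $\alpha_u$ or
$\alpha'_u$. But the test anchors vanish on the grids of those variables.

The atom anchors have $18n_1$ positive entries on grid coordinates. Each grid
coordinate lies in two atoms, and two atoms share at most one grid coordinate.
Hence one generator contributes to at most three of these entries. It
contributes to three only when they form the line of a single atom. There are
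therefore at least $6n_1$ generators of the third kind.

These bounds sum to $d$. All of them are thus equalities, and there are no
other generators.

\paragraph{Step 2: identify the generators.}
Each test anchor has exactly one generator of the second kind, which must be
positive on both its $p$-coordinates. No atom is positive on both. So atom
anchors use only generators of the third kind. By the equality case above, each
uses exactly one. After scaling, these generators are the atom anchors.

Apart from its own generator, the anchor of $t_u$ can use only atoms of the
variables $\sigma_v$. After scaling, its generator is $\Psi(\tilde h_u,0,0)$,
where $\tilde h_u\ge0$ is $t_u$ minus a nonnegative combination of these atoms.
If $\tilde h_u$ vanishes on all grids, it has the form $h_u$, for some values
$Z_{uv}\in[0,1]$. Otherwise it is positive on an auxiliary grid; in this case
set row $u$ of $Z$ to zero. Define $Z'$ in the same way.

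Generators of the second and third kinds are nonzero in both halves, while a
mask anchor vanishes in one half. Hence each mask anchor is a multiple of its
own generator. All of $\calG$ therefore lies in the image of $\Psi$.

\paragraph{Step 3: conclude.}
Suppose $\Psi(x,\mu_1,\mu_2)\in\langle\calG\rangle$ for an instance vector $x$.
By injectivity, $x$ is a nonnegative combination of atoms and the vectors
$\tilde h_u,\tilde h'_u$. Since $x$ vanishes on the auxiliary grids, vectors
that are positive there do not occur. Thus $x\in\mathcal K(Z,Z')$, and the
instance is feasible for $Z,Z'$. Applying this to the copy anchors gives
$Z=Z'$.
\end{proof}

\subsection{The two sources}
\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
With probability $1/2$, each source produces a uniformly random anchor, whose
tag is the row itself. Otherwise it produces a main row $\Psi(x,\mu_1,\mu_2)$,
where $x$ is the vector of the instance of a secret $(f,u,v,w,c)$. All main rows
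have the same tag. The masks $\mu_1,\mu_2\ge0$ are random and are specified in
Step 3.

The secret is flagged with probability $\rho=16\eps m/k$, and $u,v,w$ are
uniform. In $\Dno$, the bit $c$ is uniform. For $\calD_z$, choose independent
uniform strings $z_{uv}\in\{0,1\}^k$. A flagged secret then has
$c=w\cdot z_{uv}\bmod2$, and an unflagged one has uniform $c$. Put
$q=\lfloor k^4/(12\rho)\rfloor=\Omega(d^4/\eps)$. We check the four conditions
of Lemma~\ref{lem:frame}.

\paragraph{Step 1: rows from $\calD_z$.}
Let $Z_{uv}=Z'_{uv}$ store $z_{uv}$. Take as generators the encodings of the
atoms and hidden vectors, together with the mask anchors. There are $d$ of
them. By (F2) and Lemma~\ref{lem:cone}, they generate every possible row.

\paragraph{Step 2: rows from $\Dno$.}
Fix $\calG$. If some anchor is outside $\langle\calG\rangle$, it has distance
at least $1/m$ and occurs with probability $\Omega(1/d)$. The expected distance
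is then $\Omega(1/d^2)$. This is at least $4\eps$ if the constant in the theorem
is small enough.

Otherwise, Lemma~\ref{lem:force} and (F1) show that a flagged main row lies
outside $\langle\calG\rangle$ with probability at least $1/2$. Both the row and
the cone lie in the image of $\Psi$. By (E1), the distance of such a row is at
least $k/m$. The expected distance is at least $\rho k/(4m)=4\eps$.

\paragraph{Step 3: the masks.}
Fix two instance vectors $x,x'$ and a set of $k$ columns. By (E2), there is a
rational vector $\Delta$ such that $\Psi(x,\mu)$ and $\Psi(x',\mu+\Delta)$ agree
on these columns for all $\mu=(\mu_1,\mu_2)$. Only finitely many vectors
$\Delta$ are needed. Let $D$ be a common denominator. Choose the coordinates of
$\mu$ independently and uniformly from $\{0,1/D,\ldots,\Lambda/D\}$. As
$\Lambda\to\infty$, the total variation distance between $\mu$ and $\mu+\Delta$
tends to zero. Condition 3 therefore holds for large $\Lambda$.

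\paragraph{Step 4: opened secrets.}
Given $z$, the secrets of main rows are independent and identically
distributed, and the tags reveal nothing about them. So an opening algorithm
can be simulated from $\lfloor q/k\rfloor$ independent secrets. For each
$(u,v)$, the number of flagged secrets with these indices is binomial with mean
at most $k/12$. It exceeds $k/2$ with probability at most $2^{-k/2}$. At most
$k/2$ uniform vectors $w$ are linearly independent modulo $2$, except with
probability $2^{-k/2}$.

Outside an event of probability $2k^22^{-k/2}$, this independence holds for
every $(u,v)$. The bits $c$ are then jointly uniform in both cases. The
advantage is less than $1/10$ for large $d$.
\end{proof}

\section{Comparison and remaining questions}
Table~\ref{tab:results} compares the three ranks for unrestricted testers.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
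\begin{tabular}{@{}llll@{}}
\toprule
Rank & Upper bound & Lower bound proved here & Range of lower bound\\
\midrule
Real & $O(d^2/\eps)$~\cite{LWW14} & -- & --\\
Binary & $O(d^3/\eps)$ & $\Omega(d^3/(\eps\log^Cd))$ & $\eps\le c$\\
Nonnegative & $O(d^4\log(2/\eps)/\eps)$ & $\Omega(d^4/\eps)$ & $\eps\le c/d^2$\\
\bottomrule
\end{tabular}
\caption{Adaptive two-sided testing of rank at most $d$. The lower bounds are
for sufficiently large $d$ and sufficiently large matrices.}\label{tab:results}
\end{table}

We leave three questions. First, does nonnegative rank require about $d^4$
queries at constant $\eps$? Our proof needs every anchor to be represented
exactly, and this is where it uses $\eps\le c/d^2$. Second, can the logarithmic
factors be removed? For binary rank they come from the proofs of proximity, the
field size, and the number of classes in a row. Third, what is the complexity
of testing Boolean rank, for which a tester with $\tilde O(d^4/\eps^4)$ queries
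is known~\cite{PRS21,Bshouty23}? Our conflict columns rely on disjointness, so
they impose no constraint when rectangles may overlap.

\begin{thebibliography}{99}
\small
\bibitem{BLWZ19} M.-F. Balcan, Y. Li, D. P. Woodruff, and H. Zhang. Testing
matrix rank, optimally. \emph{SODA}, 2019.
\bibitem{BMM98} P. L. Bartlett, V. Maiorov, and R. Meir. Almost linear
VC-dimension bounds for piecewise polynomial networks. \emph{Neural
Computation} 10, 1998.
\bibitem{BFLR20} O. Ben-Eliezer, E. Fischer, A. Levi, and R. D. Rothblum. Hard
properties with (very) short PCPPs and their applications. \emph{ITCS}, 2020.
\bibitem{BHR05} E. Ben-Sasson, P. Harsha, and S. Raskhodnikova. Some 3CNF
properties are hard to test. \emph{SIAM J. Comput.} 35, 2005.
\bibitem{BS08} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query
complexity. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{BN01} A. Ben-Tal and A. Nemirovski. On polyhedral approximations of
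the second-order cone. \emph{Math. Oper. Res.} 26, 2001.
\bibitem{Bshouty23} N. H. Bshouty. A note on property testing of the binary
rank. arXiv:2301.04406, 2023.
\bibitem{Bshouty26} N. H. Bshouty. Nonadaptive one-sided testing of binary
rank. arXiv:2611.14163, 2026.
\bibitem{Dinur07} I. Dinur. The PCP theorem by gap amplification.
\emph{J. ACM} 54, 2007.
\bibitem{FF06} E. Fischer and L. Fortnow. Tolerant versus intolerant testing
for Boolean properties. \emph{Theory of Computing} 2, 2006.
\bibitem{GG13} J. von zur Gathen and J. Gerhard. \emph{Modern Computer
Algebra}, third edition. Cambridge University Press, 2013.
\bibitem{GJ95} P. W. Goldberg and M. R. Jerrum. Bounding the
Vapnik--Chervonenkis dimension of concept classes parameterized by real
numbers. \emph{Machine Learning} 18, 1995.
\bibitem{GM07} O. Goldreich and O. Meir. Bridging a small gap in the gap
amplification of assignment testers. Comment 3 on ECCC TR05-046, 2007.
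\bibitem{Haussler92} D. Haussler. Decision theoretic generalizations of the PAC
model for neural net and other learning applications. \emph{Inform. and
Comput.} 100, 1992.
\bibitem{KS03} R. Krauthgamer and O. Sasson. Property testing of data
dimensionality. \emph{SODA}, 2003.
\bibitem{Kupavskii20} A. Kupavskii. The VC-dimension of $k$-vertex
$d$-polytopes. arXiv:2004.04841, 2020.
\bibitem{LWW14} Y. Li, Z. Wang, and D. P. Woodruff. Improved testing of low
rank matrices. \emph{KDD}, 2014.
\bibitem{Moitra12} A. Moitra. A singly-exponential time algorithm for computing
nonnegative rank. arXiv:1205.0044, 2012.
\bibitem{PY91} C. H. Papadimitriou and M. Yannakakis. Optimization,
approximation, and complexity classes. \emph{J. Comput. System Sci.} 43, 1991.
\bibitem{Parnas26} M. Parnas. Testing the binary rank with polynomial query
complexity. arXiv:2609.10496, 2026.
\bibitem{PRS21} M. Parnas, D. Ron, and A. Shraibman. Property testing of the
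Boolean and binary rank. \emph{Theory Comput. Syst.} 65, 2021.
\bibitem{Razborov92} A. A. Razborov. On the distributional complexity of
disjointness. \emph{Theoret. Comput. Sci.} 106, 1992.
\bibitem{Shamir79} A. Shamir. How to share a secret. \emph{Comm. ACM} 22, 1979.
\bibitem{Shitov17} Y. Shitov. The nonnegative rank of a matrix: hard problems,
easy solutions. \emph{SIAM Review} 59, 2017.
\bibitem{Yarotsky17} D. Yarotsky. Error bounds for approximations with deep
ReLU networks. \emph{Neural Networks} 94, 2017.
\end{thebibliography}

\end{document}
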